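\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\fs}{\hat f_{\surd}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Oracle inequalities and exact rates for\\ (square root) total variation regularized estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp oracle inequality for the square root analysis estimator that holds for every signal and every tuning parameter, with the loss truncated at the noise level. It implies the error bounds of Ortelli and van de Geer, which assume a signal with small penalty. For total variation penalties on graphs of bounded degree, no choice of the tuning parameter improves the order of the resulting worst-case bounds. On grids of every dimension $d\ge2$ we find the exact rates, logarithms included, for signals of bounded variation, signals with few jumps and signals that are constant on few boxes. In the plane, the mean squared error for $k$ rectangles of bounded aspect ratio is of order $(k/n)^{3/4}$, with no logarithm. Over the canonical total variation ball it is of order $n^{-1/2}\log^{3/4}n$, so that planar total variation denoising misses the minimax rate by a factor $\log^{1/4}n$, however it is tuned.
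\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Review of the literature}

We observe $Y=f^0+\e\in\R^n$, where $\e$ is Gaussian white noise of variance $\sigma^2$. Unless stated otherwise, rates refer to $\norm{\hat f-f^0}_2^2/\sigma^2$ and are not divided by $n$.

\subsubsection{Analysis estimators and square root regularization}

An analysis estimator is a least squares estimator with penalty $\norm{Df}_1$. Its square root version, modelled on \cite{BCW,SZ}, can be tuned without knowing $\sigma$. Ortelli and van de Geer \cite{OG} proved oracle inequalities with leading constant one for both estimators, building on the projection method of \cite{DHL}. Their results have two restrictions. The tuning parameter must exceed a threshold that comes from a union bound, and this costs logarithmic factors. For the square root estimator, $\norm{Df^0}_1$ must also be small compared with $\sigma$ divided by the tuning parameter \cite[Assumption 3.1]{OG}. This excludes even a signal with one very high jump. A similar condition appears in \cite{SG}.

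\subsubsection{Total variation on graphs}

Let $D$ be the incidence matrix of a connected graph, and put $v=\norm{Df^0}_1/\sigma$ and $s=\norm{Df^0}_0$. The plain estimator attains the rate $n^{1/3}v^{2/3}$ on the path \cite{MG} and on every connected graph \cite{PSST}. For $r$ pieces of comparable length on the path it attains $r\log(en/r)$ \cite{GLCS}. The corresponding bounds of \cite{OG} for the square root estimator have additional logarithms.

On the planar grid, H\"utter and Rigollet \cite{HR} obtained the rates $v\log n$ and $s\log^2n$. In higher dimensions they obtained $v\sqrt{\log n}$ and $s\log n$. The minimax lower bound of \cite{SWT} is $v\sqrt{\log(en/v)}$, which leaves a gap in the plane.

For images that are constant on $k$ rectangles of bounded aspect ratio, Chatterjee and Goswami \cite{CG} found the rate $n^{1/4}$ for the constrained estimator, for fixed $k$ and up to logarithms. The work closest to ours is that of Zhang \cite{Zh}. For the penalized estimator he proves the upper bound $k^{3/4}n^{1/4}$ up to logarithmic factors, and he shows that no deterministic tuning improves the power. He also brings the lattice animal estimate of Ding and Wirth \cite{DW} into total variation denoising, and shows with it that a tuning parameter of order $\sigma\log^{3/4}n$ dominates the noise.

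\subsection{Contributions}

\begin{enumerate}
\item We remove both restrictions of \cite{OG}. The oracle inequality for the square root estimator holds for any signal and any tuning parameter as soon as its right-hand side is below a fixed fraction of the noise energy (Theorem \ref{t:root}).
\item On every connected graph of bounded degree we express the worst-case risk, up to constants, through the risk at the zero signal (Theorems \ref{t:jumps} and \ref{t:ball}). Our lower bounds hold even if the tuning parameter is chosen with knowledge of $Y$ and $f^0$.
\item On the $d$-dimensional grid we prove matching upper and lower bounds of the following orders (Theorems \ref{t:jumps}, \ref{t:boxes} and \ref{t:ball}). In the first column, $\log(en)\le v\le n$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
 &\text{variation }v& s\text{ jumps}& k\text{ boxes}\\ \hline
d=2& v\log^{3/4}(en/v)& s\log^{3/2}(en/s)& k^{3/4}n^{1/4}\\
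d=3& v\log^{1/2}(en/v)& s\log(en/s)& k^{2/3}n^{1/3}\log^{3/2}(en/k)\\
d\ge4& v\log^{1/2}(en/v)& s\log(en/s)& k^{2/d}n^{1-2/d}\log(en/k)
\end{array}
\]
\item It follows that the gap between \cite{HR} and \cite{SWT} cannot be closed: in the plane, total variation denoising is not minimax rate optimal (Section \ref{s:compare}).
\item For the square root estimator on paths, cycles and trees we remove the additional logarithms of \cite{OG}.
\end{enumerate}

For the plain estimator, and with $\log n$ as the logarithm, the upper bounds in the first two columns are in \cite{HR} when $d\ge3$. When $d=2$ they follow quickly from the use of \cite{DW} made in \cite{Zh}. The main new entries of the table are the planar lower bounds in those columns and the exact orders in the last column.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, $\norm f=\norm f_2$, $\norm f_n=\norm f/\sqrt n$ and $f(A)=\sum_{i\in A}f_i$. The mean of $f$ is $\bar f$. For $D\in\R^{m\times n}$ and $S\subseteq[m]$, the matrices $D_S$ and $D_{-S}$ consist of the rows inside and outside $S$. The letter $g$ denotes a standard Gaussian vector. The positive constants $c,C$ may change from line to line, and $C_0$ is a sufficiently large constant. They depend only on the dimension of the grid or on the maximal degree of the graph, as do the constants in $\asymp$. We set
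\[
\theta_2=3/4,\qquad \theta_q=1/2\quad(q\ge3).
\]

\subsection{Model assumptions and preliminary definitions}

Let $Y=f^0+\e$ with $\e=\sigma g$ and $\sigma>0$. For $\lambda\ge0$ and $\lambda_0>0$ define
\[
\hat f_\lambda=\arg\min_f\{\norm{Y-f}^2+2\lambda\norm{Df}_1\},\qquad
\fs\in\arg\min_f\{\sqrt n\norm{Y-f}+\lambda_0\norm{Df}_1\}.
\]
These tuning parameters are $n$ times those of \cite{OG}. By the optimality conditions, $\fs=\hat f_{\hat\lambda}$ with $\hat\lambda=\lambda_0\norm{Y-\fs}_n$. This remains true if $\fs=Y$, because $\hat f_0=Y$.

\begin{definition}
For $S\subseteq[m]$ and $z\in\{-1,1\}^S$ let
\[
K_{S,z}=\{D'u:\norm u_\infty\le1,\ u_S=z\},\qquad
\Gamma_S^2(\tau)=\max_z\E\dist^2(g,\tau K_{S,z}).
\]
For $S=\emptyset$ we write $K$ and $\delta(\tau)=\Gamma_\emptyset^2(\tau)$. We say that $z$ \emph{agrees with} $f$ if $z'D_Sf=\norm{D_Sf}_1$.
\end{definition}

Every $f$ has such a $z$. The function $\delta$ is continuous and nonincreasing, and $\sigma^2\delta(\tau)$ is the risk of $\hat f_{\sigma\tau}$ at $f^0=0$.

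\section{Oracle inequalities for the analysis estimator}\label{s:plain}

We start from an oracle form of the subdifferential bound of \cite{OH}; see also \cite{GLCS}. The argument is standard and is recalled in Appendix \ref{a:plain}.

\begin{theorem}\label{t:plain}
For all $\lambda\ge0$, $f\in\R^n$, $S\subseteq[m]$ and $z$ agreeing with $f$,
\[
\norm{\hat f_\lambda-f^0}^2\le\norm{f-f^0}^2+4\lambda\norm{D_{-S}f}_1+\dist^2(\e,\lambda K_{S,z}).
\]
If $\lambda=\sigma\tau$, the last term has expectation at most $\sigma^2\Gamma_S^2(\tau)$. For $x>0$ it is at most $\sigma^2(\Gamma_S(\tau)+\sqrt{2x})^2$ with probability at least $1-e^{-x}$.
\end{theorem}

\begin{remark}
Let $\Pi$ be the projection on the null space of $D_{-S}$ and $r_S$ its rank. Let $W$ and $\kappa(S,W)$ be the weights and the compatibility constant of \cite{OG}. The proofs in that paper work on an event where $\e'h\le\norm{\Pi\e}\norm h+\lambda\norm{(I-W)_{-S}D_{-S}h}_1$ for all $h$. On this event, duality gives
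\begin{equation}\label{e:recover}
\dist(\e,\lambda K_{S,z})=\sup_{\norm h\le1}\{\e'h-\lambda z'D_Sh-\lambda\norm{D_{-S}h}_1\}
\le\norm{\Pi\e}+\frac{\lambda\sqrt{r_S/n}}{\kappa(S,W)},
\end{equation}
and likewise $\dist(\e,\lambda K)\le\norm{\Pi\e}$. So Theorem \ref{t:plain} contains their fast and slow bounds on the loss.
\end{remark}

\section{Oracle inequalities for the square root analysis estimator}\label{s:root}

\begin{theorem}[Oracle inequality without conditions on the signal]\label{t:root}
Let $\lambda_0>0$, $\eta\in(0,1)$ and $\lambda_\pm=(1\pm\eta)\lambda_0\norm\e_n$. For all $f^0,f\in\R^n$, $S\subseteq[m]$ and $z$ agreeing with $f$,
\[
\min\{\norm{\fs-f^0}^2,\ \eta^2\norm\e^2\}\le\norm{f-f^0}^2+4\lambda_+\norm{D_{-S}f}_1+\max_\pm\dist^2(\e,\lambda_\pm K_{S,z}).
\]
\end{theorem}

\begin{corollary}\label{c:root}
Put $T_\surd=\min\{\norm{\fs-f^0}^2,n\sigma^2/16\}$ and $\bar\Gamma_S=\max\{\Gamma_S(\lambda_0/4),\Gamma_S(3\lambda_0)\}$. For all $f$, $S$ and $x>0$, with probability at least $1-2e^{-x}-2e^{-n/8}$,
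\[
T_\surd\le\norm{f-f^0}^2+12\sigma\lambda_0\norm{D_{-S}f}_1+\sigma^2(\bar\Gamma_S+\sqrt{2x})^2 .
\]
The same bound holds for $\E T_\surd$ with the last term replaced by $\sigma^2(2\bar\Gamma_S^2+1)$.
\end{corollary}

The proofs are in Appendix \ref{a:root}. They locate $\hat\lambda$ by applying Theorem \ref{t:plain} at $\lambda_-$ and $\lambda_+$. Sun and Zhang \cite{SZ} used this kind of bracketing for the scaled lasso.

\begin{remark}
The truncation has no effect when the right-hand side in Theorem \ref{t:root} is below $\eta^2\norm\e^2$, a fixed fraction of the loss of the trivial estimator $Y$. It cannot be dropped. For $D\ne0$ and large $\lambda_0$, the estimator $\fs$ is the projection of $Y$ on the null space of $D$. Its loss is then unbounded in $f^0$, while the right-hand side with $f=f^0$ and $S=[m]$ is bounded.
\end{remark}

\begin{remark}
Under \cite[Assumption 3.1]{OG}, and on the event used there, \eqref{e:recover} holds for $\lambda\ge\lambda_-$. Moreover there is $p<\eta/2$ with $\norm{\Pi\e}\le p\norm\e$ and $4\lambda_+\norm{Df^0}_1\le2(\eta/2-p)^2\norm\e^2$. Theorem \ref{t:root} with $f=f^0$ and the empty active set then shows that the loss is below $\eta^2\norm\e^2$. The truncation is thus inactive, and the bounds on the loss in \cite[Theorems 3.1 and 3.2]{OG} follow.
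\end{remark}

\section{Total variation}\label{s:tv}

All results of this section are proved in Appendix \ref{a:tv}.

\subsection{Incidence matrices}

From now on $D$ is the incidence matrix of a connected graph with $n\ge2$ vertices and maximal degree $\Delta$. Since $K$ is orthogonal to the constants, $\delta\ge1$. By \emph{the grid} we mean $[N]^d$ with nearest neighbour edges, where $n=N^d$ and $d\ge2$. A \emph{box} is a product of integer intervals, and side lengths count vertices. A box is \emph{regular} if its longest side is at most twice its shortest side. We consider the classes
\[
\mathcal G(v)=\{f:\norm{Df}_1\le\sigma v\},\qquad \mathcal J(s)=\{f:\norm{Df}_0\le s\}.
\]
On the grid, $\mathcal B(k)$ is the class of signals that are constant on each part of some partition into at most $k$ regular boxes.

\begin{definition}[Exact rate]
A class $\mathcal F$ has \emph{exact rate $r$, attained at $\tau$}, if both of the following hold.
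\begin{itemize}
\item[(U)] For all $f^0\in\mathcal F$ we have $\E\norm{\hat f_{\sigma\tau}-f^0}^2\le C\sigma^2r$, and $\E T_\surd\le C\sigma^2r$ when $\lambda_0=4\tau$.
\item[(L)] For some $f^0\in\mathcal F$ we have $\pr\big(\inf_{\lambda\ge0}\norm{\hat f_\lambda-f^0}^2\ge c\sigma^2r\big)\ge c$.
\end{itemize}
\end{definition}

Property (L) covers every data-driven $\lambda$, every square root estimator, and least squares under any constraint $\norm{Df}_1\le V$. All of these lie on the path $(\hat f_\lambda)_{\lambda\ge0}$.

\begin{proposition}[Risk at the zero signal]\label{p:null}
Let $\tau>0$. On every connected graph, $\delta(\tau)\le C(1+n/\tau^2)$ with an absolute constant. On the grid,
\[
c\big(1+n\exp(-C\tau^{1/\theta_d})\big)\le\delta(\tau)\le C\big(1+n\exp(-c\tau^{1/\theta_d})\big).
\]
\end{proposition}

\subsection{Fast rates}

\subsubsection{Graphs of bounded degree}

\begin{theorem}\label{t:jumps}
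Let $\Delta\le s\le n$. The class $\mathcal J(s)$ has exact rate $\inf_{\tau>0}\{\delta(\tau)+s\tau^2\}$, attained at the solution of $\delta(\tau)=s\tau^2$. On the grid it has exact rate $s\log^{2\theta_d}(en/s)$, attained at $C_0\log^{\theta_d}(en/s)$.
\end{theorem}

Better rates are possible when the jumps separate large regions. Each of the next bounds on $\Gamma_S$ becomes an oracle inequality when inserted in Theorem \ref{t:plain} or Corollary \ref{c:root}.

\subsubsection{Path and cycle graphs}

\begin{proposition}\label{p:path}
Suppose that removing the edges in $S$ cuts a path or a cycle into paths with $n_1,\dots,n_r$ vertices. For all $\tau>0$,
\[
\Gamma_S^2(\tau)\le C\Big\{\tau^2\sum_{i=1}^r\frac1{n_i}+\frac n{\tau^2}+r\log\frac{en}r\Big\}.
\]
\end{proposition}

For pieces of comparable length and $\lambda_0=\sqrt{n/r}$, the square root estimator therefore has the rate $r\log(en/r)$ that \cite{GLCS} proved for the plain estimator. The bound in \cite{OG} is $r\log n\log(n/r)$ and restricts the heights of the jumps.

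\subsubsection{Grid graphs}

\begin{theorem}\label{t:gamma}
Partition the grid into $k$ boxes $R$, and let $S$ be the set of edges between different boxes.
\begin{enumerate}
\item[(a)] Let $d=2$, and let $a_R\ge b_R$ be the sides of $R$. For all $\tau\ge1$,
\[
\Gamma_S^2(\tau)\le C\Big\{\tau^2\sum_R\frac{a_R}{b_R}+\frac1{\tau^2}\sum_Ra_R+n\exp(-c\tau^{4/3})\Big\}.
\]
\item[(b)] Let $d\ge3$, and let all boxes be regular with sides at most $L$. For all $\tau\ge C_0\log^{\theta_{d-1}}(eL)$,
\[
\Gamma_S^2(\tau)\le Ck\tau^2L^{d-2}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:boxes}
Let $2^d\le k\le n$. For $d=2$ the class $\mathcal B(k)$ has exact rate $k^{3/4}n^{1/4}$, attained at $(n/k)^{1/8}$. For $d\ge3$ it has exact rate $k^{2/d}n^{1-2/d}\log^{2\theta_{d-1}}(en/k)$, attained at $C_0\log^{\theta_{d-1}}(en/k)$.
\end{theorem}

The index $d-1$ appears because, in the layer of vertices next to a high jump, only edges parallel to the jump can suppress noise that points away from the level of the neighbouring layer and towards the jump. That layer is a grid of dimension $d-1$.

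\subsection{Slow rates}

\subsubsection{General graphs}

Corollary \ref{c:root} and Proposition \ref{p:null} give, on every connected graph and for all $\lambda_0>0$,
\[
\E T_\surd\le\inf_f\{\norm{f-f^0}^2+12\sigma\lambda_0\norm{Df}_1\}+C\sigma^2(1+n/\lambda_0^2).
\]
With $\lambda_0=(n/v)^{1/3}$ the rate on $\mathcal G(v)$ is $1+n^{1/3}v^{2/3}$. The factor $\log^{1/3}n$ that \cite{OG} has for trees and cycles is absent.

\begin{theorem}\label{t:ball}
Let $1\le v\le n$.
\begin{enumerate}
\item[(a)] If $\delta(v)\le v^2$, then $\mathcal G(v)$ has exact rate $\inf_{\tau>0}\{\delta(\tau)+v\tau\}$, attained at the solution of $\delta(\tau)=v\tau$.
\item[(b)] On the grid, $\mathcal G(v)$ has exact rate $v\min\{v,\log^{\theta_d}(en/v)\}$, attained at $C_0\log^{\theta_d}(en/v)$.
\end{enumerate}
\end{theorem}

\subsubsection{Comparison with the minimax rate}\label{s:compare}

The next bound is a direct consequence of \cite{CDPX} and \cite{DJ}. Haar thresholding is also discussed in \cite{HR}.

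\begin{proposition}\label{p:haar}
Let $d=2$ and $1\le v\le n$. An estimator based on soft thresholding of Haar coefficients has risk at most $C\sigma^2v\sqrt{\log(en/v)}$ on $\mathcal G(v)$.
\end{proposition}

At the canonical scaling $v=\sqrt n$ this matches the lower bound of \cite{SWT}, so the minimax mean squared error is of order $\sigma^2n^{-1/2}\log^{1/2}n$. By Theorem \ref{t:ball}, the worst-case mean squared error of optimally tuned total variation denoising is of order $\sigma^2n^{-1/2}\log^{3/4}n$. The lower bound applies to the penalized, the constrained and the square root version.

\section{Conclusion}

The square root analysis estimator satisfies the oracle inequality of the plain estimator, at a comparable tuning parameter, whenever that inequality is informative. For total variation on grids, this inequality gives the true order of the worst-case error on three standard classes in every dimension $d\ge2$.

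Unlike the constants in \cite{OG}, those of Section \ref{s:tv} are not explicit. Our tuning parameters also depend on $v$, $s$ or $k$, although for the grid the dependence is only logarithmic except in the case of planar rectangles. We have not determined leading constants. The asymptotics in \cite{COP} for a related continuum problem may help with that question.

\appendix

\section{Probability inequalities}

We use Gaussian concentration, the Gaussian Poincar\'e inequality, the Paley--Zygmund inequality and Harris' inequality in their usual forms. For finite $A\subset\Z^q$, let $\partial A$ be the set of edges of $\Z^q$ with exactly one endpoint in $A$. For $q=2$ we have $|\partial A|\ge4\sqrt{|A|}$.

\begin{lemma}[Ding and Wirth \cite{DW}]\label{l:DW}
With maxima over nonempty $A\subseteq[L]^2$,
\[
\E\max_A\frac{|g(A)|}{|\partial A|}\le C\log^{3/4}(eL)\quad(L\ge1),\qquad
\E\max_A\frac{g(A)}{|\partial A|}\ge c\log^{3/4}(eL)\quad(L\ge7).
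\]
\end{lemma}

See Theorem 1.6 and Proposition 2.2 of the arXiv version of \cite{DW}, together with the reduction that follows the latter. The upper bound is given there for connected sets, and it extends to all sets by splitting into components. It goes back to \cite{LS}.

\begin{lemma}\label{l:tile}
Put $t_1(\ell)=\sqrt\ell$, and $t_q(\ell)=c_q\log^{\theta_q}(e\ell)$ for $q\ge2$, with $c_q>0$ small enough. Call the cube $[\ell]^q$ \emph{low} if it has a nonempty subset $A$ with
\[
g(A)\le-t_q(\ell)|\partial A|-\sqrt{|A|}.
\]
For every $\ell\ge1$, the cube is low with probability at least $c$.
\end{lemma}

\begin{proof}
For $q=1$ take $A=[\ell]$. For bounded $\ell$ take a fixed single vertex. For $q\ge3$ and large $\ell$ take the vertex where $g$ is smallest. For $q=2$, the variable $M=\max_A(-g(A))/|\partial A|$ is $\frac14$-Lipschitz in $g$, so $M\ge\E M-1$ with probability at least $1/2$. For large $\ell$, Lemma \ref{l:DW} gives $\E M-1\ge t_2(\ell)+1$. Finally $|\partial A|\ge\sqrt{|A|}$.
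\end{proof}

\section{Proofs of Section \ref{s:plain}}\label{a:plain}

\begin{proof}[Proof of Theorem \ref{t:plain}]
Write $\hat f=\hat f_\lambda$. Strong convexity of the objective gives
\[
\norm{\hat f-f^0}^2+\norm{\hat f-f}^2\le\norm{f-f^0}^2+2\e'(\hat f-f)+2\lambda(\norm{Df}_1-\norm{D\hat f}_1).
\]
Write $\e=\lambda D'u+\xi$ with $\norm u_\infty\le1$, $u_S=z$ and $\norm\xi=\dist(\e,\lambda K_{S,z})$. The inequality follows from
\[
u'D\hat f\le\norm{D\hat f}_1,\qquad \norm{Df}_1-u'Df\le2\norm{D_{-S}f}_1,\qquad 2\xi'(\hat f-f)\le\norm\xi^2+\norm{\hat f-f}^2 .
\]
The distance to a set is $1$-Lipschitz, so Gaussian concentration gives the probability bound.
\end{proof}

\section{Proofs of Section \ref{s:root}}\label{a:root}

\begin{lemma}\label{l:bracket}
Let $\lambda>0$ and $\rho=\norm{Y-\hat f_\lambda}_n$. If $\lambda_0\rho>\lambda$, then $\hat\lambda>\lambda$. If $\lambda_0\rho<\lambda$, then $\hat\lambda<\lambda$.
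\end{lemma}

\begin{proof}
Let $\hat\sigma=\norm{Y-\fs}_n$ and $P=\norm{D\hat f_\lambda}_1-\norm{D\fs}_1$. Optimality of $\fs$ gives $n(\hat\sigma-\rho)\le\lambda_0P$. Since $Y-\hat f_\lambda$ is a subgradient of $\lambda\norm{D\,\cdot}_1$ at $\hat f_\lambda$,
\[
\lambda P\le(Y-\hat f_\lambda)'(\hat f_\lambda-\fs)\le n\rho(\hat\sigma-\rho).
\]
Together these give $(\lambda_0\rho-\lambda)(\hat\sigma-\rho)\ge0$. Both claims follow, because $\hat\lambda=\lambda_0\hat\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:root}]
Let $U$ be the right-hand side. We may assume $U<\eta^2\norm\e^2$. Since $K_{S,z}$ is convex, the map $\lambda\mapsto\dist(\e,\lambda K_{S,z})$ is convex on $[0,\infty)$. Hence Theorem \ref{t:plain} gives $\norm{\hat f_\lambda-f^0}^2\le U$ for all $\lambda\in[\lambda_-,\lambda_+]$. For these $\lambda$, the triangle inequality yields
\[
\lambda_-<\lambda_0\norm{Y-\hat f_\lambda}_n<\lambda_+ .
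\]
Lemma \ref{l:bracket} at the two endpoints shows that $\hat\lambda\in(\lambda_-,\lambda_+)$. As $\fs=\hat f_{\hat\lambda}$, its loss is at most $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:root}]
Take $\eta=1/2$. By the usual $\chi^2$ tail bounds, $\sigma/2\le\norm\e_n\le2\sigma$ outside an event of probability at most $2e^{-n/8}$. In that case $\eta^2\norm\e^2\ge n\sigma^2/16$ and $[\lambda_-,\lambda_+]\subseteq[\sigma\lambda_0/4,3\sigma\lambda_0]$. By convexity we may evaluate the distance at these two deterministic endpoints. Apply concentration to each of them. For the expectation, bound the maximum by the sum, and note that the exceptional event contributes at most $\sigma^2(n/8)e^{-n/8}\le\sigma^2$.
\end{proof}

\section{Proofs of Section \ref{s:tv}}\label{a:tv}

By scaling we take $\sigma=1$.

\subsection{Edge capacities}

Let $B$ be a connected graph, whose incidence matrix we again call $D$. Give its edges \emph{capacities} $\alpha_e\ge0$, and define
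\begin{equation}\label{e:dual}
\delta(B,\alpha)=\E\min_{|u_e|\le\alpha_e}\norm{g-D'u}^2
=\E\sup_h\Big\{2g'h-\norm h^2-2\sum_e\alpha_e|(Dh)_e|\Big\}.
\end{equation}
The two expressions agree by convex duality. The first shows that $\delta(B,\alpha)\le|B|$ and that $\delta$ is nonincreasing in $\alpha$. It also shows that $\delta$ is subadditive over partitions of the vertices: put $u_e=0$ between the parts. Restricting the supremum to $\bar h=0$ gives $\delta^\circ(B,\alpha):=\delta(B,\alpha)-1$.

For a box in $\Z^q$, a vector $(\alpha_1,\dots,\alpha_q)$ means capacity $\alpha_i$ on all edges in direction $i$, and $D_i$ consists of the corresponding rows of $D$. A scalar means equal capacities.

\begin{lemma}\label{l:cube}
Let $B\subset\Z^q$ be a box with all sides in $[L,2L]$, where $L\ge1$ is an integer.
\begin{enumerate}
\item[(a)] If $q=1$ and $\tau^2\ge L/100$, then $\delta^\circ(B,\tau)\le Ce^{-c\tau^2/L}$.
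\item[(b)] If $q=2$ and $\tau\ge C\log^{3/4}(eL)$, then $\delta^\circ(B,\tau)\le Ce^{-c\tau^2}$.
\item[(c)] If $q\ge3$, then $\delta^\circ(B,\tau)\le|B|e^{-c\tau^2}$.
\item[(d)] If $q\ge2$, then $\norm{h-\bar h}\le C\norm{Dh}_1$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $q\ne2$.} Start with $B$ at level $0$. To pass to the next level, halve every side of length at least two as evenly as possible. Put $L_j=2^{-j}L$. If a box $Q$ of level $j$ is not a single vertex, then $L_j>1/2$ and the sides of $Q$ lie in $[L_j/2,4L_j]$.

For each such $Q$, choose an orthonormal basis of the mean zero functions on $Q$ that are constant on its children. These functions $\psi$ satisfy $\norm\psi_\infty\le CL_j^{-q/2}$. Together they form an orthonormal basis of the mean zero functions on $B$. Averaging in one direction at a time shows that the $\ell_1$ distance of $h|_Q$ from its mean is at most $4L_j$ times its total variation in $Q$. Hence
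\begin{equation}\label{e:level}
\sum_{\psi\text{ of level }j}|\psi'h|\le CL_j^{1-q/2}\norm{Dh}_1 .
\end{equation}
Take weights $\pi_j\ge0$ with $\sum_j\pi_j\le1$, and put $\mu_j=c\tau\pi_jL_j^{q/2-1}$. By \eqref{e:level}, $\tau\norm{Dh}_1\ge\sum_j\mu_j\sum_{\psi\text{ of level }j}|\psi'h|$. Maximizing in \eqref{e:dual} one coefficient at a time gives
\[
\delta^\circ(B,\tau)\le\sum_j\sum_{\psi\text{ of level }j}\E(|\psi'g|-\mu_j)_+^2\le\sum_j\sum_{\psi\text{ of level }j}e^{-\mu_j^2/2}.
\]
For $q=1$ take $\pi_j=c2^{-j/4}$. The sum is then at most $\sum_j2^j\exp(-c2^{j/2}\tau^2/L)$, which gives (a). For $q\ge3$ take $\pi_j=cL_j^{-1/2}$. Then $\mu_j\ge c\tau$, which gives (c). Summing \eqref{e:level} over $j$ gives (d) for $q\ge3$.

\emph{The case $q=2$.} Let $0<|A|\le|B|/2$, and let $\partial_BA$ be the part of $\partial A$ inside $B$. If $A$ contains no full row, every row that meets $A$ contains an edge of $\partial_BA$. If $A$ contains a full row, every column not contained in $A$ contains such an edge, and there are at least $L/2$ of these columns. In both cases $A$ meets at most $4|\partial_BA|$ rows. The same holds for columns, so
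\[
4\sqrt{|A|}\le|\partial A|\le17|\partial_BA| .
\]
Put $\chi_A=1_A-|A|/|B|$, so that $\norm{\chi_A}\le5|\partial_BA|$ and $\chi_{B\setminus A}=-\chi_A$. With $A_t=\{h>t\}$ we have $h-\bar h=\int\chi_{A_t}\,dt$ and $\norm{Dh}_1=\int|\partial_BA_t|\,dt$. This proves (d). It also gives
\[
g'(h-\bar h)\le M\norm{Dh}_1,\qquad M=\max_{0<|A|\le|B|/2}\frac{|g'\chi_A|}{|\partial_BA|}.
\]
The variable $M$ is $5$-Lipschitz in $g$. Since $|g'\chi_A|\le|g(A)|+\sqrt{|A|}\sqrt{|B|}\,|\bar g|$, Lemma \ref{l:DW} gives $\E M\le C\log^{3/4}(eL)$. For $\tau\ge2\E M$, concentration and the Cauchy--Schwarz inequality yield
\[
\delta^\circ(B,\tau)\le\E\big[\norm g^21_{\{M>\tau\}}\big]\le CL^2e^{-c\tau^2}.
\]
The factor $L^2$ is absorbed in the exponential if the constant in the hypothesis of (b) is large.
\end{proof}

\begin{lemma}\label{l:box}
Let $B\subset\Z^q$ be a box with shortest side $b$, and let $\tau>0$. For $q=1$ we have $\delta(B,\tau)\le C(1+|B|/\tau^2)$. For $q\ge2$,
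\[
\delta(B,\tau)\le C|B|\big(b^{-q}+\exp(-c\tau^{1/\theta_q})\big).
\]
\end{lemma}

\begin{proof}
For $\tau\le C$ use $\delta\le|B|$. Otherwise cut $B$ into boxes with sides in $[L,2L]$, and apply subadditivity and Lemma \ref{l:cube}. Take $L=\min\{b,\lfloor\tau^2\rfloor\}$ for $q=1$, and $L=b$ for $q\ge3$. For $q=2$ take the largest $L\le b$ allowed in Lemma \ref{l:cube}(b).
\end{proof}

The next lemma reduces unequal capacities to equal ones by merging vertices. Zhang \cite{Zh} balances the two directions of the plane by the opposite operation of stretching the lattice.

\begin{lemma}[Merging]\label{l:merge}
Let $B\subset\Z^q$ be a box with sides $a_i$. Let $1\le\ell_i\le a_i$ be integers and $\omega=\prod_i\ell_i$. Cut side $i$ into $\lfloor a_i/\ell_i\rfloor$ intervals with lengths in $[\ell_i,2\ell_i)$, and call the resulting boxes $Q$ cells. Let $B^*$ be the box with sides $\lfloor a_i/\ell_i\rfloor$. Then
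\[
\delta(B,\alpha)\le\sum_Q\delta^\circ(Q,\alpha/2)+2^q\delta(B^*,\alpha^*),\qquad\alpha_i^*=2^{-q/2-2}\alpha_i\sqrt\omega/\ell_i .
\]
\end{lemma}

\begin{proof}
Let $H_Q$ be the mean of $h$ on $Q$, and regard $H$ as a function on $B^*$. Then
\[
2g'h-\norm h^2=\sum_Q\sum_{j\in Q}\{2g_j(h_j-H_Q)-(h_j-H_Q)^2\}+\sum_Q\{2g(Q)H_Q-|Q|H_Q^2\}.
\]
Assign half of the penalty in \eqref{e:dual} to each of the two sums. The first then contributes at most $\sum_Q\delta^\circ(Q,\alpha/2)$.

Two cells that are adjacent in direction $i$ are crossed by the same lines in that direction, and there are at least $\omega/\ell_i$ such lines. The difference of their means is at most the average, over these lines, of the variation of $h$ along the line within the two cells. Thus $\norm{D_iH}_1\le2(\ell_i/\omega)\norm{D_ih}_1$. The variables $g(Q)$ are independent with variances at most $2^q\omega$. By Jensen's inequality, raising these variances increases the expected supremum. The second sum therefore contributes at most
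\[
\E\sup_H\Big\{2\sqrt{2^q\omega}\,g'H-\omega\norm H^2-\sum_i\frac{\alpha_i\omega}{2\ell_i}\norm{D_iH}_1\Big\}.
\]
Substituting $H=\sqrt{2^q/\omega}\,\tilde H$ shows that this equals $2^q\delta(B^*,\alpha^*)$.
\end{proof}

\subsection{Interpolating the signs}

A \emph{line} of a box $R$ is a maximal path of $R$ in a coordinate direction. If a line has $a$ vertices and capacities $\alpha_1,\dots,\alpha_{a-1}$ on its successive edges, put $\alpha_0=\alpha_a=0$ and call $\sum_{j=1}^a(\alpha_j-\alpha_{j-1})^2$ its \emph{energy}. Let $\mathcal E(R,\alpha)$ be the total energy of the lines of $R$. The following lemma is a variant of the interpolating vectors of \cite{OG2}.

\begin{lemma}\label{l:interp}
Let $S$ cut the grid into boxes $R$ with sides $a_i(R)$, or a path or cycle into paths. For any capacities $0\le\alpha_e\le\tau$ on the edges outside $S$,
\[
\Gamma_S^2(\tau)\le C\sum_R\Big\{\tau^2|R|\sum_ia_i(R)^{-2}+\mathcal E(R,\alpha)+\delta(R,\alpha)\Big\}.
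\]
\end{lemma}

\begin{proof}
Orient all edges in the positive direction and fix $z$. Number the edges along a line from $0$ to $a$, where edges $0$ and $a$ belong to $S$ or are missing. Let $\zeta_0$ and $\zeta_a$ be the values of $z$ on these two edges, with value zero for a missing edge, and interpolate $\zeta_j$ linearly. Put $u_j=\zeta_j(\tau-\alpha_j)$. This defines $u$ on all edges, with $u_S=\tau z$ and $|u_e|\le\tau-\alpha_e$ outside $S$. Along a line,
\[
|u_j-u_{j-1}|\le2\tau/a+|\alpha_j-\alpha_{j-1}| .
\]
The box $R$ has $|R|/a_i(R)$ lines in direction $i$. Hence $\norm{D'u}^2$ is bounded by the first two terms of the claim. In each $R$, let $\tilde u$ attain the minimum in \eqref{e:dual}, and put $\tilde u_S=0$. Then $D'(u+\tilde u)\in\tau K_{S,z}$, and $\norm{g-D'(u+\tilde u)}^2\le2\norm{D'u}^2+2\norm{g-D'\tilde u}^2$.
\end{proof}

In $[a]$, define the \emph{depth} of the vertex $j$ as $\min\{j,a+1-j\}$ and that of the edge $(j,j+1)$ as $\min\{j,a-j\}$. Let $J\ge0$ be maximal with $a\ge3\cdot2^J-2$. Remove intervals of lengths $1,2,\dots,2^{J-1}$ successively from both ends, and call these lengths their \emph{scales}. Give the remaining middle interval the scale $2^J$. Each scale occurs at most twice. An interval of scale $X$ has its length, its vertex depths and the depths of its inner edges in $[X,4X]$. Products of these intervals partition a box into \emph{blocks}. For each block we label the directions so that its scales satisfy $X_1\le X_2\le\cdots$.

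\begin{proof}[Proof of Proposition \ref{p:path}]
Give an edge of depth $x$ the capacity $\min\{\tau,\sqrt x\}$. The $i$th piece has energy at most $C\log(en_i)$. By Lemma \ref{l:box}, an interval of scale $X$ contributes at most $C(1+X/\tau^2)$ to $\delta$. Apply Lemma \ref{l:interp} and the inequality $\sum_i\log(en_i)\le r\log(en/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gamma}(a)]
Fix a rectangle $R$ with sides $a\ge b$, and put $\Lambda(y)=\min\{\tau,y^{1/4}\}$. Consider an edge of depth $x$ on a line whose depth in the other coordinate is $y$. Give it the capacity
\[
\alpha(x,y)=\min\Big\{\tau,\ \frac{x^{1/4}}{\Lambda(y)}+\frac{x^{5/4}}{x+y}\Big\}.
\]

\emph{Energy.} The squared increments of $x^{1/4}$ are summable. The derivative of $x^{5/4}/(x+y)$ lies between $0$ and $\frac54x^{1/4}/(x+y)$, so its square has integral at most $Cy^{-1/2}$. The line therefore has energy at most $C(\tau^{-2}+y^{-1/2})$. Summing over lines gives
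\begin{equation}\label{e:energy}
\mathcal E(R,\alpha)\le C(a/\tau^2+\sqrt a).
\end{equation}

\emph{One block.} Let $B$ be a block with scales $X_1\le X_2$. Put
\[
\beta=\Lambda(X_2),\qquad\phi=\min\{\tau^2,X_1^{1/4}\}\in[1,\beta^2],\qquad\ell=\lfloor\beta^2/\phi\rfloor\in[1,X_2].
\]
The capacities in $B$ are at least $\phi/(2\beta)$ in direction $1$ and at least $\beta/5$ in direction $2$. Apply Lemma \ref{l:merge} with $(\ell_1,\ell_2)=(1,\ell)$. There are at most $CX_1X_2/\ell$ cells, and each contributes at most $Ce^{-c\phi}$ by Lemma \ref{l:cube}(a). The merged box has sides of order $X_1$ and $X_2/\ell$, and both of its capacities are at least $c\sqrt\phi$. Lemma \ref{l:box} gives
\[
\delta(B,\alpha)\le C\Big\{\frac{X_2}{\ell X_1}+\frac{\ell X_1}{X_2}+\frac{X_1X_2}{\ell}e^{-c\phi^{2/3}}\Big\}.
\]
We have $1/\ell\le2X_1^{1/4}/\beta^2$ and $\ell\le\beta^2\le X_2/\beta^2$. If $\phi=X_1^{1/4}$, the third term is at most $CX_1^{-3/4}X_2/\beta^2$. If $\phi=\tau^2$, it is at most $|B|e^{-c\tau^{4/3}}$. Therefore
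\[
\delta(B,\alpha)\le C\frac{X_2}{\Lambda(X_2)^2}\Big(X_1^{-3/4}+\frac{X_1}{X_2}\Big)+C|B|e^{-c\tau^{4/3}}.
\]

\emph{Summation.} The factor in parentheses has a bounded sum over dyadic $X_1\le X_2$. Also $X_2/\Lambda(X_2)^2\le X_2/\tau^2+\sqrt{X_2}$, and $X_2\le a$ is dyadic. Hence
\[
\delta(R,\alpha)\le C\big(a/\tau^2+\sqrt a+|R|e^{-c\tau^{4/3}}\big).
\]
Insert this and \eqref{e:energy} in Lemma \ref{l:interp}, and use $\sqrt a\le\tau^2+a/\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gamma}(b)]
Fix a box $R$. Since $R$ is regular, by Lemma \ref{l:interp} it suffices to find capacities with $\mathcal E(R,\alpha)+\delta(R,\alpha)\le C\tau^2L^{d-2}$. Put $\mathcal L=\log(eL)$ and $\ell=\lceil\sqrt{\mathcal L}\rceil$. Consider an edge of depth $x$, and let $y_1\le y_2$ be the two smallest depths of its line in the other $d-1$ coordinates. Give it the capacity
\[
\tau\max\Big\{\min\Big(1,\frac x{y_2}\Big),\ \min\Big(1,\frac x{\ell^2y_1}\Big),\ \frac1\ell\min\Big(1,\frac x{y_1}\Big)\Big\}.
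\]

\emph{Energy.} The energy of a maximum is at most the sum of the energies, so the line has energy at most $C\tau^2(1/y_2+1/(\ell^2y_1))$. Summing over the lines of $R$,
\[
\sum\frac1{y_1}\le CL^{d-2}\mathcal L,\qquad\sum\frac1{y_2}\le CL^{d-3}\sum_{i,j\le L}\frac1{\max(i,j)}\le CL^{d-2}.
\]
Thus $\mathcal E(R,\alpha)\le C\tau^2L^{d-2}$.

\emph{Capacities in a block.} Let $B$ be a block, and let $t=X_2/X_1$, which is an integer. The capacities in $B$ are at least
\[
\frac\tau4\Big(\frac1{\ell t},\ \frac1\ell,\ 1,\dots,1\Big).
\]
If $t\ge\ell^2$, the capacity in direction $2$ is at least $\tau/4$. We show that most blocks satisfy
\begin{equation}\label{e:good}
\delta(B,\alpha)\le C|B|/X_2^2 .
\end{equation}
Such blocks contribute in total at most $CL^{d-2}\sum_{i,j\le L}\max(i,j)^{-2}\le CL^{d-2}\mathcal L\le C\tau^2L^{d-2}$, as required.

\emph{The case $d\ge4$.} Here $\tau\ge C_0\sqrt{\mathcal L}\ge\ell$. Suppose first that $X_2\le\ell$. Cut $B$ into planar slices in directions $3,4$. Lemma \ref{l:box} gives \eqref{e:good}, because $e^{-c\tau^{4/3}}\le C/\tau^2\le C/X_2^2$.

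If $X_2>\ell$, cut $B$ into three-dimensional slices $F$ in directions $2,3,4$, and apply Lemma \ref{l:merge} to each with the factors $(1,\ell,\ell)$. By Lemma \ref{l:cube}(b), each cell contributes at most $Ce^{-c\tau^2}\le CL^{-2}$. The merged box has all capacities at least $c\tau$ and all sides at least $X_2/(2\ell)$. By Lemma \ref{l:box} it contributes at most $C|F|\ell^{-2}\{(\ell/X_2)^3+L^{-2}\}\le C|F|/X_2^2$. So \eqref{e:good} holds for every block.

\emph{The case $d=3$.} Here $\tau\ge C_0\mathcal L^{3/4}$. If $t\ge\ell^2$, cut $B$ into planar slices in directions $2,3$. Lemma \ref{l:box} gives \eqref{e:good}, because $e^{-c\tau^{4/3}}\le L^{-2}$. The blocks with $X_3<\ell^3$ have total volume at most $C\ell^9\le CL$, so for them the bound $\delta\le|B|$ suffices.

It remains to treat $t<\ell^2$ and $X_3\ge\ell^3$. Put $\beta=\tau/\sqrt\ell\ge C_0\sqrt{\mathcal L/2}$. Apply Lemma \ref{l:merge} with the factors $(1,1,\ell)$. By Lemma \ref{l:cube}(a), each cell contributes at most $Ce^{-c\beta^2}\le CL^{-3}$. The merged box has capacities at least $c\beta(1/t,1,1)$, and its last two sides are at least $t$. Apply Lemma \ref{l:merge} to it with the factors $(1,t,t)$. Since $\log^{3/4}(et)\le C\sqrt{\mathcal L}$, Lemma \ref{l:cube}(b) applies for large $C_0$, and again each cell contributes at most $CL^{-3}$. The final box has all capacities at least $c\beta$, and its sides are of order $X_1$, $X_1$ and $X_1X_3/(\ell X_2)$. Lemma \ref{l:box} now gives
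\[
\delta(B,\alpha)\le C\Big\{\frac{X_3}{\ell X_2}+\Big(\frac{\ell X_2}{X_3}\Big)^2+\frac{|B|}{L^3}\Big\}\le C\Big(\frac{X_3}{X_2}+\ell^2\Big).
\]
The sum over dyadic $X_1\le X_2\le X_3\le L$ is at most $C(L+\ell^2\mathcal L^3)\le CL$.
\end{proof}

\subsection{The risk at zero and a general lower bound}

\begin{proof}[Proof of Proposition \ref{p:null}]
Order the vertices by depth-first search. The variation of $h$ along this ordering is at most $2\norm{Dh}_1$, since the search crosses each edge of its spanning tree twice \cite{PSST}. By \eqref{e:dual}, $\delta(\tau)\le\delta([n],\tau/2)$. Both upper bounds now follow from Lemma \ref{l:box}.

For the lower bound, let $\ell$ be the least integer with $t_d(\ell)\ge\tau$. Then $\ell\le C\exp(C\tau^{1/\theta_d})$. The grid contains $\lfloor N/\ell\rfloor^d$ disjoint cubes of side $\ell$. If one of them is low, with the set $A$ of Lemma \ref{l:tile}, and if $\norm u_\infty\le\tau$, then
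\[
(g-D'u)(A)\le g(A)+\tau|\partial A|\le-\sqrt{|A|}.
\]
By the Cauchy--Schwarz inequality, this cube contributes at least one to $\norm{g-D'u}^2$. Hence $\delta(\tau)\ge\max\{1,c\lfloor N/\ell\rfloor^d\}\ge c(1+n/\ell^d)$.
\end{proof}

For the remaining lower bounds put $h=\hat f_\lambda-f^0$. The optimality conditions read
\begin{equation}\label{e:kkt}
h_i=g_i-\sum_{j\sim i}u_{ij},\qquad u_{ij}=-u_{ji}\in[-\lambda,\lambda],\qquad u_{ij}=\lambda\ \text{ if }(\hat f_\lambda)_i>(\hat f_\lambda)_j .
\end{equation}
A small $\lambda$ leaves noise in the estimate and a large $\lambda$ creates bias. Bellec \cite{Be} studies the same dichotomy for the lasso.

\begin{lemma}\label{l:spike}
For every $\tau>0$ and $k\in[n]$ there is a signal with $\norm{Df^0}_0\le\Delta k$ and $\norm{Df^0}_1\le k\tau$ such that, with probability at least $1/40$,
\[
\inf_{\lambda\ge0}\norm{\hat f_\lambda-f^0}^2\ge c\min\{\delta(\tau),k\tau^2\}.
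\]
\end{lemma}

\begin{proof}
Choose greedily a set $I$ of $\lceil k/(\Delta^2+1)\rceil$ vertices at mutual distance at least three. Let $f^0=(\tau/\Delta)1_I$.

If $\lambda\le\tau$, then \eqref{e:kkt} gives $\norm h^2\ge Z:=\dist^2(g,\tau K)$. Now let $\lambda\ge\tau$, and let $i\in I$ have $g_i\le0$. If $\hat f_\lambda$ is larger at $i$ than at all neighbours of $i$, then $h_i\le-\tau$ by \eqref{e:kkt}. Otherwise $h_j-h_i\ge\tau/\Delta$ for some neighbour $j$. In both cases $i$ and its neighbours contribute at least $\tau^2/(2\Delta^2)$ to $\norm h^2$. These neighbourhoods are disjoint.

The Gaussian Poincar\'e inequality gives $\operatorname{Var}Z\le4\E Z$. Since $\E Z=\delta(\tau)\ge1$, we get $\E Z^2\le5\delta(\tau)^2$. By the Paley--Zygmund inequality, $\pr(Z\ge\delta(\tau)/2)\ge1/20$. This event is invariant under $g\mapsto-g$, and one of $g$ and $-g$ is nonpositive on at least half of $I$. So with probability at least $1/40$ we have both $Z\ge\delta(\tau)/2$ and $g_i\le0$ on at least half of $I$.
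\end{proof}

\subsection{Proofs of the exact rates}

Property (U) always follows from Theorem \ref{t:plain} and Corollary \ref{c:root}, once $\Gamma_S$ is bounded at $\tau$ and at $12\tau$. We take $f=f^0$ unless stated otherwise.

\begin{proof}[Proof of Theorem \ref{t:jumps}]
The squared operator norm of $D$ is at most $2\Delta$. Resetting $u_S$ to $z$ therefore gives $\Gamma_S(\tau)\le\sqrt{\delta(\tau)}+2\tau\sqrt{2\Delta|S|}$. With $S$ the support of $Df^0$, this proves (U) at any $\tau$ with $r=\delta(\tau)+s\tau^2$. If $\delta(\tau_*)=s\tau_*^2$, monotonicity shows that the infimum in the theorem lies between $s\tau_*^2$ and $2s\tau_*^2$. Lemma \ref{l:spike} with $\tau_*$ and $k=\lfloor s/\Delta\rfloor$ gives (L).

On the grid, Proposition \ref{p:null} shows that for a small constant $c_0\le1$ and all $1\le x\le n$,
\begin{equation}\label{e:twosided}
\delta\big(C_0\log^{\theta_d}(en/x)\big)\le Cx,\qquad
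\delta\big(c_0\log^{\theta_d}(en/x)\big)\ge c\sqrt{nx}\ge cx\log^2(en/x).
\end{equation}
Taking $x=s$ identifies the order of the infimum and shows that the stated $\tau$ attains it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:boxes}]
\emph{Upper bound.} For $d=2$, regularity gives $\sum_Ra_R\le\sum_R\sqrt{2|R|}\le\sqrt{2kn}$. Also $e^{-c\tau^{4/3}}\le C\tau^{-8}$. For $\tau\asymp(n/k)^{1/8}$, Theorem \ref{t:gamma}(a) therefore gives $\Gamma_S^2(\tau)\le Ck^{3/4}n^{1/4}$.

For $d\ge3$ let $L_0=\lceil(n/k)^{1/d}\rceil$. Cut every box whose shortest side exceeds $L_0$ into boxes with sides in $[L_0,2L_0]$. The new partition has at most $2k$ regular boxes, with sides at most $2L_0$. Apply Theorem \ref{t:gamma}(b).

\emph{Lower bound.} As in the planar examples of \cite{CG,Zh}, we use high jumps along flat interfaces. Let $p=\lfloor k^{1/d}\rfloor\ge2$ and $L=\lfloor N/p\rfloor\asymp(n/k)^{1/d}$. Put
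\[
\ell=\lceil L^{1/(2d-2)}\rceil\le L,\qquad\tau=t_{d-1}(\ell),\qquad r=k\tau^2L^{d-2}.
\]
Then $r$ has the order of the claimed rate. Cut each side of the grid into $p$ intervals of length $L$ or $L+1$. Colour the resulting boxes like a chessboard, with at least half of them black. Let $f^0$ equal $\sqrt{2r}$ on the black boxes and $0$ on the white ones. It suffices to consider those $\lambda$ for which $\norm h^2<r$. For them, \eqref{e:kkt} gives $u_{ij}=\lambda$ on every edge from a black vertex $i$ to a white vertex $j$.

Suppose $\lambda\ge\tau$. At least $L^{d-1}$ edges leave each black box $R$. If $g(R)\le0$, summing \eqref{e:kkt} over $R$ gives $h(R)\le-\tau L^{d-1}$. Hence $\norm h^2\ge2^{-d}\tau^2L^{d-2}Z_1$, where $Z_1$ counts the black boxes with $g(R)\le0$.

Suppose $\lambda\le\tau$. In each black box fix one outer layer of vertices that faces a white box. This layer contains $\lfloor L/\ell\rfloor^{d-1}\ge cL^{d-3/2}\ge c\tau^2L^{d-2}$ disjoint $(d-1)$-dimensional cubes of side $\ell$. Let $Z_2$ count the low cubes in all these layers. Consider a low cube, with its set $A$ and the boundary $\partial A$ taken in $\Z^{d-1}$. Exactly $|A|$ edges lead from $A$ to the facing white box, and each carries $u_{ij}=\lambda$. At most $|A|$ edges leave $A$ in the opposite direction, and at most $|\partial A|$ leave it sideways. Each of those carries at least $-\lambda$. Therefore
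\[
h(A)\le g(A)+\lambda|\partial A|\le-\sqrt{|A|},
\]
and so $\norm h^2\ge Z_2$.

Both $Z_1$ and $Z_2$ are sums of indicators of events of probability at least $c$, and neither depends on $\lambda$. By Markov's inequality for the number of failures, each of the events $\{Z_1\ge ck\}$ and $\{Z_2\ge cr\}$ has probability at least $c$. Both events are decreasing in $g$, so by Harris' inequality they occur together with probability at least $c^2$. This proves (L).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ball}]
With $S=\emptyset$, property (U) holds at any $\tau$ with $r=\delta(\tau)+v\tau$.

(a) Let $\delta(\tau_*)=v\tau_*$. The infimum lies between $v\tau_*$ and $2v\tau_*$, and the hypothesis gives $\tau_*\le v$. The coordinates of points of $\tau_*K$ are at most $\Delta\tau_*$ in absolute value, so
\[
n\tau_*\ge\delta(\tau_*)\ge n\E(|g_1|-\Delta\tau_*)_+^2 .
\]
Hence $\tau_*\ge c$. For $k=\min\{n,\lfloor v/\tau_*\rfloor\}$ we get $k\tau_*^2\ge cv\tau_*$, and Lemma \ref{l:spike} gives (L).

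(b) Put $\mu=\min\{v,\log^{\theta_d}(en/v)\}\in[1,v]$. For (U) use the first bound in \eqref{e:twosided} with $x=v$. Take $f=f^0$ if $\mu<v$. If $\mu=v$, take for $f$ the constant $\bar f^0$, for which $\norm{f-f^0}^2\le Cv^2$ by Lemma \ref{l:cube}(d). For (L) apply Lemma \ref{l:spike} with $\tau=c_0\mu$ and $k=\lfloor v/\mu\rfloor$, and use the second bound in \eqref{e:twosided}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:haar}]
First let $N$ be a power of two, and let $\beta_j$ be the nonconstant orthonormal Haar coefficients of $f^0$. By \cite[Theorem 8.1]{CDPX}, the $j$th largest $L_2$-normalized nonconstant Haar coefficient of a function on $[0,1]^2$ is, in absolute value, at most $C/j$ times the variation of the function. Applied to the step function defined by $f^0$, this gives $\#\{j:|\beta_j|>x\}\le Cv/x$ for all $x>0$.

Soft thresholding at level $t$ estimates $\beta_j$ with risk at most $e^{-t^2/2}+\min\{\beta_j^2,1+t^2\}$ \cite{DJ}. We keep the empirical mean. The total risk is then at most
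\[
1+ne^{-t^2/2}+\int_0^{\sqrt{1+t^2}}2x\,\frac{Cv}x\,dx=1+ne^{-t^2/2}+2Cv\sqrt{1+t^2}.
\]
Take $t^2=2\log(en/v)$. For general $N$, cover the grid by four squares whose side is the largest power of two not exceeding $N$. At each vertex use the estimate from one fixed square that contains it.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} P.~C. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230, 2018.
\bibitem{BCW} A. Belloni, V. Chernozhukov and L. Wang. Square-root lasso: pivotal recovery of sparse signals via conic programming. \emph{Biometrika} 98, 2011.
\bibitem{CG} S. Chatterjee and S. Goswami. New risk bounds for 2D total variation denoising. \emph{IEEE Trans. Inform. Theory} 67, 2021.
\bibitem{COP} X. Cheng, F. Otto and M. Palmieri. Asymptotics of a planar isoperimetric problem with a white-noise volume term. arXiv:2609.08726, 2026.
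\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev and H. Xu. Nonlinear approximation and the space $BV(\R^2)$. \emph{Amer. J. Math.} 121, 1999.
\bibitem{DHL} A. Dalalyan, M. Hebiri and J. Lederer. On the prediction performance of the Lasso. \emph{Bernoulli} 23, 2017.
\bibitem{DW} J. Ding and M. Wirth. Correlation length of the two-dimensional random field Ising model via greedy lattice animal. \emph{Duke Math. J.} 172, 2023. arXiv:2011.08768.
\bibitem{DJ} D. Donoho and I. Johnstone. Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81, 1994.
\bibitem{GLCS} A. Guntuboyina, D. Lieu, S. Chatterjee and B. Sen. Adaptive risk bounds in univariate total variation denoising and trend filtering. \emph{Ann. Statist.} 48, 2020.
\bibitem{HR} J.-C. H\"utter and P. Rigollet. Optimal rates for total variation denoising. \emph{COLT}, PMLR 49, 2016.
\bibitem{LS} T. Leighton and P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9, 1989.
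\bibitem{PSST} O.~H. Madrid Padilla, J. Sharpnack, J. Scott and R.~J. Tibshirani. The DFS fused lasso: linear-time denoising over general graphs. \emph{J. Mach. Learn. Res.} 18, 2018.
\bibitem{MG} E. Mammen and S. van de Geer. Locally adaptive regression splines. \emph{Ann. Statist.} 25, 1997.
\bibitem{OG} F. Ortelli and S. van de Geer. Oracle inequalities for square root analysis estimators with application to total variation penalties. arXiv:1902.11192, 2019.
\bibitem{OG2} F. Ortelli and S. van de Geer. Prediction bounds for higher order total variation regularized least squares. \emph{Ann. Statist.} 49, 2021.
\bibitem{OH} S. Oymak and B. Hassibi. Sharp MSE bounds for proximal denoising. \emph{Found. Comput. Math.} 16, 2016.
\bibitem{SWT} V. Sadhanala, Y.-X. Wang and R.~J. Tibshirani. Total variation classes beyond 1d: minimax rates, and the limitations of linear smoothers. \emph{NeurIPS}, 2016.
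\bibitem{SG} B. Stucky and S. van de Geer. Sharp oracle inequalities for square root regularization. \emph{J. Mach. Learn. Res.} 18, 2017.
\bibitem{SZ} T. Sun and C.-H. Zhang. Scaled sparse linear regression. \emph{Biometrika} 99, 2012.
\bibitem{Zh} T. Zhang. Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising. arXiv:2611.40270, 2026.
\end{thebibliography}

\end{document}
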